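\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\heading}[1]{\bigskip\noindent{\large\bf #1}\par\medskip}
\newcommand{\runin}[1]{\medskip\noindent{\it #1.}\ }

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\small{\bf Partial Differential Equations}/{\it \'Equations aux d\'eriv\'ees partielles}}

\bigskip
\noindent{\LARGE\bf A short proof of the symmetry of large\\[1mm] solutions in a ball}

\medskip
\noindent\hrulefill

\begin{quotation}\footnotesize
{\bf Abstract.} Porretta and V\'eron showed that the solutions of $-\Delta u+g(u)=0$ which blow up on the boundary of a ball are radial, provided $g$ is locally Lipschitz, convex at infinity and of Keller--Osserman type. We give a short self-contained proof, which needs only that $g$ be eventually positive and nondecreasing. The behaviour at the boundary is settled by one second derivative test, which compares $u$ with a dilate of itself in the harmonic radial variable.
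\end{quotation}

\noindent{\large\bf Une preuve courte de la sym\'etrie des grandes solutions dans une boule}

\begin{quotation}\footnotesize
{\bf R\'esum\'e.} On red\'emontre de fa\c con \'el\'ementaire le th\'eor\`eme de sym\'etrie de Porretta et V\'eron, sans estimation du gradient et sans solution auxiliaire.
\end{quotation}

\noindent\hrulefill

\heading{Version fran\c caise abr\'eg\'ee}

Il suffit que $g$, localement lipschitzienne, soit positive et croissante pr\`es de $+\infty$ pour que les grandes solutions dans $B_R(0)$ soient radiales (Th\'eor\`eme~1). Ceci couvre le cas convexe trait\'e par Porretta et V\'eron (Th\'eor\`eme~2). Une dilatation de la variable radiale harmonique donne $u(x)\le u(y)+C(R-|y|)$ pour $|x|<|y|$ voisins de $R$ (Lemme~1). Gr\^ace \`a cette in\'egalit\'e, la m\'ethode des plans mobiles se d\'eroule dans un compact fixe de la boule.

\heading{Main results}

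Throughout, $B=B_R(0)\subset\R^N$ with $N\ge2$, and $g:\R\to\R$ is locally Lipschitz continuous. A {\it large solution} is a function $u\in C^2(B)$ such that
\begin{equation}\label{equ}
-\Delta u+g(u)=0
\end{equation}
in $B$ and
\begin{equation}\label{blow}
u(x)\to+\infty\quad\text{as }|x|\to R.
\end{equation}
By analogy with the theorem of Gidas, Ni and Nirenberg \cite{GNN} on the Dirichlet problem, Brezis conjectured that such functions are radial. The growth assumption attached to this problem is that of Keller and Osserman: a primitive $G$ of $g$ is positive near $+\infty$ and
\begin{equation}\label{KO}
\int^{+\infty}\frac{ds}{\sqrt{G(s)}}<\infty .
\end{equation}
This note gives a short proof of the following two statements. The second is the main theorem of Porretta and V\'eron \cite{PV1,PV2}, and it is a special case of the first.

\begin{theorem}\label{t1}
If $g$ is positive and nondecreasing on some half-line $[a,\infty)$, then every large solution $u$ is radial, and $\partial u/\partial r>0$ in $B\setminus\{0\}$.
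\end{theorem}

\begin{theorem}\label{t2}
If $g$ is convex on some half-line $[a,\infty)$ and \eqref{KO} holds, then every large solution is radial.
\end{theorem}

\runin{Remark}
The contribution here is the proof. Under \eqref{KO}, Theorem~\ref{t1} is contained in the results of Costin and Dupaigne \cite{CD} (for $g\in C^1$) and of Cort\'azar, Elgueta and Garc\'ia-Meli\'an \cite{CEG}, who also allow certain oscillating nonlinearities. These proofs, like ours, move planes. The difficulty lies where the plane meets $\partial B$, since there both $u$ and its reflection are infinite. In \cite{PV1,PV2} it is overcome by a uniqueness theorem for large solutions, followed by estimates of the first and second tangential derivatives and of the radial derivative. In \cite{CD}, $u$ is trapped between radial large solutions, whose asymptotics are analysed before a gradient estimate is derived. The closest work is \cite{CEG}, where the gradient estimate is already avoided. It combines the comparison with radial solutions, as simplified in \cite{CDG}, with a maximum principle for singular operators in narrow domains. The proof below uses none of these tools. Its only prerequisites are the strong maximum principle and Hopf's lemma.

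\medskip
The same proof gives the monotonicity property in an annulus stated in \cite{PV1}.

\begin{corollary}\label{c1}
Let $g$ be as in Theorem~\ref{t1} or Theorem~\ref{t2}, and let $u$ be a $C^2$ solution of \eqref{equ} in $\{R'<|x|<R\}$ satisfying \eqref{blow}. Then $\partial u/\partial r>0$ for $(R'+R)/2<|x|<R$.
\end{corollary}

\runin{Proof of Theorem~\ref{t1}}
All that we need to know near $\partial B$ is the following inequality.

\begin{lemma}\label{l1}
Under the assumptions of Theorem~\ref{t1}, there are $r_0\in(0,R)$ and $C>0$ such that
\begin{equation}\label{key}
u(x)\le u(y)+C(R-|y|)\qquad\text{whenever }r_0\le|x|<|y|<R .
\end{equation}
\end{lemma}

Under \eqref{KO}, an estimate of this kind can be extracted from \cite{CD,CDG}. The direct argument below appears to be new. It borrows two familiar devices: comparing a large solution with a displaced copy of itself, as in uniqueness proofs such as \cite{MV,LG}, and doubling variables, as in the theory of viscosity solutions.

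\runin{Proof}
Take $t=\int_r^R s^{1-N}ds$ as radial variable. Its inverse $r=\rho(t)$ satisfies $\rho(0)=R$ and $\rho'=-\rho^{N-1}$. For $t>0$ and $\sigma\in S=S^{N-1}$, put $v(t,\sigma)=u(\rho(t)\sigma)$. With $\Delta_S$ the Laplace--Beltrami operator of $S$, equation \eqref{equ} reads
\begin{equation}\label{polar}
v_{tt}+\rho^{2N-4}\Delta_S v=\rho^{2N-2}g(v).
\end{equation}
Fix $\delta>0$ so small that $v\ge a$ on $(0,3\delta]\times S$ and $4(N-1)R^{N-2}\delta<1$. Then $q(t)=(t+\delta)\rho(t)^{N-1}$ is positive and strictly increasing on $[0,3\delta]$, because
\[
q'=\rho^{N-1}\bigl(1-(N-1)(t+\delta)\rho^{N-2}\bigr)>0 .
\]
Fix also $L>0$ such that $v\le a+L\delta$ on $[\delta,3\delta]\times S$.

Let $0<\eps<1$. For $0<t\le\delta$ define $t_\eps\in(t,3\delta)$ by $t_\eps+\delta=(1+\eps)(t+\delta)$. We claim that
\[
\Phi(t,\sigma,\tau):=v(t_\eps,\sigma)-v(t,\tau)-Lt\le0\qquad\text{on }(0,\delta]\times S\times S .
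\]
This holds at $t=\delta$ by the choice of $L$. Moreover $\Phi\to-\infty$ uniformly as $t\to0$, by \eqref{blow} and because $t_\eps$ stays in $[\eps\delta,3\delta]$. So if the claim fails, $\Phi$ has a positive maximum at some $(t,\sigma,\tau)$ with $0<t<\delta$. At this point
\[
v(t_\eps,\sigma)>v(t,\tau)\ge a,\qquad
\Delta_Sv(t_\eps,\sigma)\le0\le\Delta_Sv(t,\tau),\qquad \Phi_{tt}\le0 .
\]
Hence, by \eqref{polar},
\begin{align*}
0\ge(t+\delta)^2\Phi_{tt}
&=(t_\eps+\delta)^2v_{tt}(t_\eps,\sigma)-(t+\delta)^2v_{tt}(t,\tau)\\
&\ge q(t_\eps)^2g(v(t_\eps,\sigma))-q(t)^2g(v(t,\tau)).
\end{align*}
The last expression is positive, since $q(t_\eps)>q(t)>0$ and $g(v(t_\eps,\sigma))\ge g(v(t,\tau))>0$. This contradiction proves the claim.

Now let $r_0=\rho(\delta)$ and $r_0\le|x|<|y|<R$. Write $x=\rho(t')\sigma$ and $y=\rho(t)\tau$, so that $0<t<t'\le\delta$. Then $t'=t_\eps$ for $\eps=(t'-t)/(t+\delta)\in(0,1)$, and the claim gives $u(x)-u(y)\le Lt\le Lr_0^{1-N}(R-|y|)$. \qed

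\runin{End of the proof of Theorem~\ref{t1}}
We use the moving planes of \cite{GNN}, and follow the maximum points of the reflected difference in the manner of Chen and Li \cite{CL}. For $0<\lambda<R$ and $x=(x_1,x')$ let
\[
\Sigma_\lambda=B\cap\{x_1>\lambda\},\qquad T_\lambda=B\cap\{x_1=\lambda\},\qquad x_\lambda=(2\lambda-x_1,x').
\]
Since
\begin{equation}\label{refl}
|x|^2-|x_\lambda|^2=4\lambda(x_1-\lambda),
\end{equation}
the function $w_\lambda(x)=u(x_\lambda)-u(x)$ is defined on $\Sigma_\lambda\cup T_\lambda$, and it vanishes on $T_\lambda$. By \eqref{blow}, the set $K=\{x\in B:u(x)\le a\}$ is compact.

\runin{Step 1: if $w_\lambda$ is positive somewhere in $\Sigma_\lambda$, it attains its maximum at a point of $K\cap\Sigma_\lambda$}
Let $x\in\Sigma_\lambda$, so that $|x_\lambda|<|x|$. If $|x_\lambda|\ge r_0$, then $w_\lambda(x)\le C(R-|x|)$ by Lemma~\ref{l1}. Otherwise $w_\lambda(x)\le\max_{\overline B_{r_0}}u-u(x)$. Therefore $\limsup_{|x|\to R}w_\lambda(x)\le0$, and the maximum points of $w_\lambda$ form a nonempty compact subset of $\Sigma_\lambda$. Let $z$ be one with least first coordinate. If $u(z)>a$, then near $z$ we have $u(x_\lambda)>u(x)>a$, hence $\Delta w_\lambda=g(u(x_\lambda))-g(u(x))\ge0$. This forces $w_\lambda$ to be constant near $z$, against the choice of $z$. Thus $z\in K$.

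\runin{Step 2: if $w_\lambda\le0$ in $\Sigma_\lambda$, then $w_\lambda<0$ in $\Sigma_\lambda$ and $\partial_1w_\lambda=-2\partial_1u<0$ on $T_\lambda$}
As $g$ is locally Lipschitz, $\Delta w_\lambda=c\,w_\lambda$ with $c$ locally bounded on $\Sigma_\lambda\cup T_\lambda$, and so $\Delta w_\lambda-c^+w_\lambda\ge0$. Also $w_\lambda\not\equiv0$, because $w_\lambda(x)\to-\infty$ as $x\to Re_1$. The two assertions are then the strong maximum principle and Hopf's lemma \cite[Theorem~3.5 and Lemma~3.4]{GT}.

\runin{Step 3: $w_\lambda\le0$ in $\Sigma_\lambda$ for every $\lambda\in(0,R)$}
Suppose not, and let $\mu>0$ be the supremum of the values of $\lambda$ for which this fails. Take such values $\lambda_n\to\mu$, and the maximum points $z_n\in K\cap\Sigma_{\lambda_n}$ given by Step~1. Along a subsequence, $z_n$ tends to a point $z\in K$ whose first coordinate is at least $\mu$. In particular $\mu<R$ and $z\in\Sigma_\mu\cup T_\mu$. Letting $\lambda\downarrow\mu$ shows that $w_\mu\le0$ in $\Sigma_\mu$, so Step~2 applies to $w_\mu$. On the other hand, $w_{\lambda_n}(z_n)>0$ and $\nabla w_{\lambda_n}(z_n)=0$ give in the limit
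\[
w_\mu(z)\ge0,\qquad\nabla w_\mu(z)=0 .
\]
The first relation excludes $z\in\Sigma_\mu$ and the second excludes $z\in T_\mu$, a contradiction.

\medskip
Letting $\lambda\to0$ yields $u(-x_1,x')\le u(x_1,x')$ for $x_1>0$. The direction $e_1$ was arbitrary, so $u$ is invariant under every reflection fixing the origin, and is therefore radial. Step~2 at the point $\lambda e_1$ gives $\partial u/\partial r>0$ for $r=\lambda\in(0,R)$. \qed

\runin{Proof of Theorem~\ref{t2}}
If $g$ were nonincreasing on $[a,\infty)$, then $G$ would grow at most linearly and \eqref{KO} would fail. So $g(b)<g(b')$ for some $b'>b\ge a$. By convexity, $g$ increases on $[b',\infty)$ and tends to $+\infty$. Theorem~\ref{t1} applies with a larger value of $a$. \qed

\runin{Proof of Corollary~\ref{c1}}
As just seen, we may assume that $g$ is positive and nondecreasing on $[a,\infty)$. The proof of Lemma~\ref{l1} involves $u$ only near $|x|=R$. For $\lambda>(R'+R)/2$, the reflection of $\Sigma_\lambda\cup T_\lambda$ lies in $\{|x|\ge2\lambda-R\}$, and $2\lambda-R>R'$. Steps 1--3 therefore hold for these $\lambda$, with $K$ and $\overline B_{r_0}$ replaced by their intersections with $\{|x|\ge(R'+R)/2\}$ and $\{|x|\ge 2\lambda-R\}$ respectively. They give $\partial_1u(\lambda e_1)>0$, and $e_1$ is arbitrary. \qed

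\runin{Remark}
The gradient criterion \cite[Th\'eor\`eme~1]{PV1} was not used, but it can be recovered from Steps 2 and 3. In that statement $g$ is merely locally Lipschitz, while $\partial u/\partial r\to\infty$ and the tangential gradient is $o(\partial u/\partial r)$ as $|x|\to R$. Fix $\lambda_0>0$. These hypotheses give $\partial_1u>0$ near $\partial B\cap\{x_1\ge\lambda_0\}$. Suppose that $w_{\lambda_n}(y_n)>0$, with $\lambda_n\ge\lambda_0$, $y_n\in\Sigma_{\lambda_n}$ and $|y_n|\to R$. Then the reflected points also approach $\partial B$, and by \eqref{refl} their distance to $y_n$ tends to $0$. For large $n$ we thus have $\partial_1u>0$ on the segment joining the two points, contradicting $w_{\lambda_n}(y_n)>0$. Hence the sets $\{w_\lambda>0\}$, $\lambda\ge\lambda_0$, lie in a single compact subset of $B$, and this takes the place of Step~1.

\begin{thebibliography}{99}\small

\bibitem{CL} W. Chen, C. Li, Classification of solutions of some nonlinear elliptic equations, {\it Duke Math. J.} {\bf 63} (1991), 615--622.

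\bibitem{CEG} C. Cort\'azar, M. Elgueta, J. Garc\'ia-Meli\'an, Symmetry of large solutions for semilinear elliptic equations in a ball, arXiv:1704.02127.

\bibitem{CD} O. Costin, L. Dupaigne, Boundary blow-up solutions in the unit ball: asymptotics, uniqueness and symmetry, {\it J. Differential Equations} {\bf 249} (2010), 931--964.

\bibitem{CDG} O. Costin, L. Dupaigne, O. Goubet, Uniqueness of large solutions, {\it J. Math. Anal. Appl.} {\bf 395} (2012), 806--812.

\bibitem{GNN} B. Gidas, W.-M. Ni, L. Nirenberg, Symmetry and related properties via the maximum principle, {\it Comm. Math. Phys.} {\bf 68} (1979), 209--243.

\bibitem{GT} D. Gilbarg, N. S. Trudinger, {\it Elliptic Partial Differential Equations of Second Order}, Springer, Berlin, 2001.

\bibitem{LG} J. L\'opez-G\'omez, Uniqueness of radially symmetric large solutions, {\it Discrete Contin. Dyn. Syst.}, Supplement (2007), 677--686.

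\bibitem{MV} M. Marcus, L. V\'eron, Uniqueness and asymptotic behavior of solutions with boundary blow-up for a class of nonlinear elliptic equations, {\it Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} {\bf 14} (1997), 237--274.

\bibitem{PV1} A. Porretta, L. V\'eron, Sym\'etrie des grandes solutions d'\'equations elliptiques semi lin\'eaires, {\it C. R. Acad. Sci. Paris, Ser. I} {\bf 342} (2006), 483--487; arXiv:0805.3657.

\bibitem{PV2} A. Porretta, L. V\'eron, Symmetry of large solutions of nonlinear elliptic equations in a ball, {\it J. Funct. Anal.} {\bf 236} (2006), 581--591.

\end{thebibliography}

\end{document}
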